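\documentclass[a4paper,10pt,leqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\Large\textsc{Nonautonomous saddle-node bifurcations: Pinching without convexity and random forcing without uniform bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the two saddle-node bifurcation theorems of Anagnostopoulou and J\"ager for forced monotone interval maps. For forcing by an arbitrary homeomorphism of a compact metric space, we prove their conjecture that attractor and repeller touch at the critical parameter. Convexity is not needed. The full bifurcation pattern, including pinching, holds if and only if, of any two invariant graphs over an ergodic measure, the lower one has a negative and the upper one a positive Lyapunov exponent. This covers fibre maps which are convex in measure or have a Schwarzian derivative of constant sign.

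For random forcing, we obtain the bifurcation without uniformity, smoothness or integrability assumptions, over any conservative non-singular transformation. We also give sharp square-root bounds for the Lyapunov exponents. On the other hand, the statements on separation and pinching need all three uniform bounds of the original theorem, for every forcing that does not consist of finitely many periodic orbits. This answers a question of the same authors.
\end{abstract}

\section{Introduction}

In a saddle-node bifurcation of an interval map, a stable and an unstable fixed point meet and then disappear. Under external forcing the fixed points turn into invariant graphs, and it is no longer clear that these have to meet before they disappear. The natural framework for this question is a family of skew products
\begin{equation}\label{e.skew}
f_\beta(\theta,x)\ =\ (\omega\theta,f_{\beta,\theta}(x))\ ,\qquad \beta\in[0,1]\ ,
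\end{equation}
with an invertible forcing process $\omega:\Theta\to\Theta$ and real fibre maps that increase with $x$ and $\beta$. One looks for solutions $\varphi$ of $f_{\beta,\theta}(\varphi(\theta))=\varphi(\omega\theta)$ in a given strip $\Gamma\subseteq\Theta\times\R$.

Anagnostopoulou and J\"ager \cite{AJ} treated uniformly convex $\mathcal C^2$ fibre maps, both over measure-preserving systems (Theorem~4.1 there) and over homeomorphisms of compact metric spaces (Theorem~6.1). They found a critical parameter below which there is an attractor-repeller pair $\varphi^-<\varphi^+$ and above which there is no invariant graph. At the critical parameter the two graphs are \emph{weakly pinched}, that is, $\inf(\varphi^+-\varphi^-)=0$. Since $\varphi^+-\varphi^-$ is only upper semi-continuous, the infimum need not be attained. They conjectured that it is attained in their deterministic setting, so that the graphs are \emph{pinched} \cite[Remark~6.2(d)]{AJ}. They also asked whether the uniform bounds in the random theorem can be relaxed for special forcing processes, such as ergodic ones \cite[Remark~4.3(c)]{AJ}. We settle both problems.
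\begin{itemize}
\item The conjecture is true for every compact base (Theorem~\ref{t.det}). Moreover, convexity can be replaced by the following \emph{Keller property}: if $\psi^-<\psi^+$ are invariant graphs over an ergodic measure, then $\psi^-$ has a negative and $\psi^+$ a positive Lyapunov exponent. This is itself part of the bifurcation pattern, so the hypothesis is necessary and sufficient.
\item In the random case, the number of invariant graphs and their stability do not depend on any uniform bounds (Theorem~\ref{t.random}). The forcing only has to be non-singular and conservative, so infinite invariant measures are included. Bounds depending on $\theta$ yield weighted versions of separation and pinching, as well as sharp estimates for the exponents (Theorem~\ref{t.quant}).
\item The unweighted statements on separation and pinching fail once any one of the three uniform bounds is given up. This happens over every measure-preserving system that does not consist of finitely many atoms (Proposition~\ref{p.random-ex}).
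\end{itemize}

The use of convexity to count invariant graphs is due to Keller \cite{Ke} and, independently, to Alonso and Obaya \cite{AO}. It led to bifurcation theorems for minimally forced differential equations in \cite{NOS,NO}. For minimal forcing, weak pinching implies pinching by Baire's theorem (\cite[Lemma~3.5]{AJ}, compare \cite{St}). More recently, Longo, N\'u\~nez and Obaya \cite{LNO} obtained the bifurcation, with weak pinching, for concave Carath\'eodory equations. The closest work to ours is that of Due\~nas, N\'u\~nez and Obaya \cite{DNO1,DNO2}. They require concavity only almost surely with respect to each ergodic measure, allow arbitrary compact bases, and show that the distance between attractor and repeller tends to zero. For a transition between two limit equations which both have a hyperbolic attractor-repeller pair, they also show that the borderline case has a unique bounded solution \cite{DNO1}. To our knowledge, pinching has so far been established only for minimal forcing and for such transitions.

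The main new step is a minimum principle for the gap $\varphi^+-\varphi^-$: near a compact invariant set on which the gap is bounded below, a small gap can always be traced to a gap at least as small outside a fixed neighbourhood. This makes Baire's theorem applicable on a smallest weakly pinched invariant set. The idea of passing to such a set is borrowed from the minimally non-hyperbolic sets of Liao and Wen (see \cite{We}).

Section~\ref{s.prelim} contains preliminaries and Section~\ref{s.random} the results on random forcing. In Section~\ref{s.pinching} we show that weak pinching implies pinching, and in Section~\ref{s.det} we deduce the deterministic bifurcation theorem. Differential equations are treated in Section~\ref{s.flows}. The examples of Section~\ref{s.examples} show that the hypotheses cannot be dropped.

\section{Bounded orbits, invariant graphs and Lyapunov exponents}\label{s.prelim}

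Let $\omega$ be a bijection of $\Theta$ and let $\gamma^-<\gamma^+$ be real functions on $\Theta$. Put $\Gamma_\theta=[\gamma^-(\theta),\gamma^+(\theta)]$ and $\Gamma=\{(\theta,x)\mid x\in\Gamma_\theta\}$. A \emph{forced monotone map on $\Gamma$} is a skew product $f$ over $\omega$ with continuous and strictly increasing fibre maps $f_\theta:\Gamma_\theta\to\R$ that satisfy the boundary condition of \cite{AJ},
\begin{equation}\label{e.boundary}
f_\theta(\gamma^\pm(\theta))\ \ge\ \gamma^\pm(\omega\theta)\ .
\end{equation}
We write $f^n_\theta$ for the fibre maps of $f^n$, where defined.

An \emph{orbit over $\theta$} is a sequence $x_n\in\Gamma_{\omega^n\theta}$, $n\in\Z$, with $f_{\omega^n\theta}(x_n)=x_{n+1}$. The values $x_0$ of all such orbits form a compact interval $K_\theta$, possibly empty, and $f_\theta(K_\theta)=K_{\omega\theta}$. We let $K=\{(\theta,x)\mid x\in K_\theta\}$. If $K_\theta\neq\emptyset$, we write
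\[
K_\theta=[\varphi^-(\theta),\varphi^+(\theta)]\qquad\text{and}\qquad d(\theta)=\varphi^+(\theta)-\varphi^-(\theta)\ .
\]
A sequence $y_n\in\Gamma_{\omega^n\theta}$ with $f_{\omega^n\theta}(y_n)\le y_{n+1}$ is called a \emph{barrier over $\theta$}.

\begin{lemma}\label{l.barrier}
If $(y_n)_{n\in\Z}$ is a barrier over $\theta$, then $y_0\in K_\theta$. If $K_\theta\neq\emptyset$, then $y_0\le\varphi^+(\theta)$ for every barrier $(y_n)_{n\ge0}$, and $y_0\ge\varphi^-(\theta)$ for every barrier $(y_n)_{n\le0}$.
\end{lemma}
\begin{proof}
By \eqref{e.boundary}, the interval $[\gamma^-(\omega^n\theta),y_n]$ is mapped into $[\gamma^-(\omega^{n+1}\theta),y_{n+1}]$, and the image of $[y_{n},\gamma^+(\omega^{n}\theta)]$ contains $[y_{n+1},\gamma^+(\omega^{n+1}\theta)]$. So $y_0$ has a forward and a backward orbit in $\Gamma$. If $(y_n)_{n\ge0}$ is a barrier with $y_0>\varphi^+(\theta)$, then the past orbit of $\varphi^+(\theta)$ extends it to a barrier on $\Z$. This gives $y_0\in K_\theta$, which is absurd. The last claim follows in the same way from the future orbit of $\varphi^-(\theta)$.
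\end{proof}

For a family \eqref{e.skew} we write $K(\beta)$, $\varphi^\pm_\beta$ and $d_\beta$. Suppose that $f_{\beta,\theta}(x)$ is continuous in $(\beta,x)$ and non-decreasing in $\beta$. Then an orbit of $f_\beta$ is a barrier for all smaller parameters, and a pointwise limit of orbits is an orbit for the limit parameter. Hence
\begin{equation}\label{e.nested}
K_\theta(\beta)\ =\ \bigcap_{\beta'<\beta}K_\theta(\beta')\qquad\text{for all }\beta>0\ .
\end{equation}

An \emph{invariant graph} is a function $\psi$ with $\psi(\theta)\in\Gamma_\theta$ and $f_\theta(\psi(\theta))=\psi(\omega\theta)$ for all $\theta$. There is one if and only if all $K_\theta$ are non-empty, and then $\varphi^-$ is the lowest and $\varphi^+$ the highest. In this case the functions
\[
\gamma^-_n(\theta)=f^n_{\omega^{-n}\theta}(\gamma^-(\omega^{-n}\theta))\qquad\text{and}\qquad\gamma^+_n(\theta)=(f^n_\theta)^{-1}(\gamma^+(\omega^n\theta))
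\]
are well defined by \eqref{e.boundary}, and $\gamma^-_n\nearrow\varphi^-$, $\gamma_n^+\searrow\varphi^+$. In particular, $\varphi^\pm$ are measurable if the data are. Given a measure $\mu$ on $\Theta$, an \emph{$(f,\mu)$-invariant graph} is a measurable $\psi$ satisfying the above conditions almost everywhere. Graphs that agree almost everywhere are identified. If $\mu$ is an invariant probability measure and the fibre maps are differentiable, the \emph{Lyapunov exponent} of $\psi$ is $\lambda_\mu(\psi)=\int\log f_\theta'(\psi(\theta))\,d\mu(\theta)$.

The first of the next two lemmas is standard (compare \cite{Ke}).

\begin{lemma}\label{l.cob}
Let $\mu$ be an invariant probability measure, $D>0$ measurable and $\rho=D\circ\omega/D$. If $\log\rho$ has an integrable minorant or majorant, then it is integrable with integral zero. Consequently, if $g\le\log\rho$ and $\int g\,d\mu$ exists in $[-\infty,\infty]$, then $\int g\,d\mu\le0$, with equality only if $g=\log\rho$ almost surely. The same holds with the inequalities reversed.
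\end{lemma}
\begin{proof}
Let $h_k$ be $\log D$ truncated at $\pm k$. Then $h_k\circ\omega-h_k$ has integral zero, lies between $0$ and $\log\rho$, and converges to $\log\rho$. By Fatou's lemma, the positive and negative parts of $\log\rho$ have the same integral. All claims follow.
\end{proof}

\begin{lemma}\label{l.neutral}
Let $\mu$ be an invariant probability measure. Suppose the fibre maps are $\mathcal C^1$ and $\sup_{\Gamma_\theta}|\log f_\theta'|$ is integrable. If $\gamma^-<\varphi^-=\varphi^+<\gamma^+$ almost surely, then $\lambda_\mu(\varphi^\pm)=0$.
\end{lemma}
\begin{proof}
Write $\varphi=\varphi^\pm$ and $D_n=\varphi-\gamma^-_n>0$. The slope $s_n(\theta)$ of $f_\theta$ between $\gamma_n^-(\theta)$ and $\varphi(\theta)$ is $D_{n+1}(\omega\theta)/D_n(\theta)\le D_n(\omega\theta)/D_n(\theta)$. So $\int\log s_n\,d\mu\le0$ by Lemma~\ref{l.cob}, and dominated convergence gives $\lambda_\mu(\varphi)\le0$. For $D_n=\gamma^+_n-\varphi$ the corresponding slope is $D_{n-1}(\omega\theta)/D_n(\theta)\ge D_n(\omega\theta)/D_n(\theta)$, which gives $\lambda_\mu(\varphi)\ge0$.
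\end{proof}

In the \emph{topological setting}, $\omega$ is a homeomorphism of a compact metric space and $\gamma^\pm$ are continuous. We then call $f$ a \emph{$\mathcal C^1$-map} if $f_\theta(x)$ and $f_\theta'(x)$ are continuous on $\Gamma$ and $f'_\theta(x)>0$. The set $K$ is compact and $f$ is a homeomorphism of it. Thus $\varphi^-$ is lower semi-continuous, while $\varphi^+$ and $d$ are upper semi-continuous. All measures in this setting are Borel probability measures. We use two known results.

\begin{theorem}[{\cite[Theorem 1.8.4]{Ar}, see also \cite[Theorem 2.2]{AJ}}]\label{t.arnold}
Every ergodic $f$-invariant measure on $K$ is carried by an $(f,\mu)$-invariant graph, where $\mu$ is its projection to $\Theta$.
\end{theorem}

\begin{theorem}[\cite{SS}]\label{t.ss}
Let $T$ be a continuous self-map of a compact metric space, and let $g$ be a continuous function with negative integral for every ergodic $T$-invariant measure. Then there are $A>0$ and $\alpha\in(0,1)$ with $\exp\sum_{j=0}^{n-1}g\circ T^j\le A\alpha^n$ for all $n\geq 0$.
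\end{theorem}

\section{Saddle-node bifurcations: Random forcing}\label{s.random}

In this section $(\Theta,\mathcal B,\mu)$ is a $\sigma$-finite measure space and $\omega$ is a bimeasurable bijection that preserves null sets in both directions. We assume that $\omega$ is \emph{conservative}, that is, it has no wandering set of positive measure. By Halmos' recurrence theorem \cite[Section 1.1]{Aa}, almost every point of a measurable set then returns to this set infinitely often. Every transformation preserving a probability measure is conservative. The functions $\gamma^\pm$ and the maps $f_\beta$ are assumed to be measurable, and invariant null sets are discarded without mention.

\begin{theorem}[Random forcing]\label{t.random}
Let $(f_\beta)_{\beta\in[0,1]}$ be forced monotone maps on $\Gamma$ with the following properties, for almost every $\theta$.
\begin{itemize}
\item[(R1)] There is an $(f_0,\mu)$-invariant graph, but no $(f_1,\mu)$-invariant graph.
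\item[(R2)] $(\beta,x)\mapsto f_{\beta,\theta}(x)$ is continuous, and strictly increasing in $\beta$.
\item[(R3)] $f_{\beta,\theta}$ is strictly convex for every $\beta$.
\end{itemize}
Then there is a unique $\beta_\mu\in[0,1)$ such that:
\begin{itemize}
\item If $\beta<\beta_\mu$, then $\varphi^-_\beta<\varphi^+_\beta$ are $(f_\beta,\mu)$-invariant graphs.
\item If $\beta=\beta_\mu$, then $\varphi^-_\beta\le\varphi^+_\beta$ are $(f_\beta,\mu)$-invariant graphs, which may coincide.
\item If $\beta>\beta_\mu$, then there is no $(f_\beta,\mu)$-invariant graph.
\end{itemize}
For $\beta\le\beta_\mu$, every $(f_\beta,\mu)$-invariant graph equals $\varphi_\beta^-$ on an invariant set and $\varphi^+_\beta$ on its complement. In particular, there are no further graphs if $\mu$ is ergodic. Moreover, for almost every $\theta$ with $d_\beta(\theta)>0$,
\begin{equation}\label{e.attract}
\lim_{n\to\infty}\frac{f^n_{\beta,\theta}(x)-\varphi^-_\beta(\omega^n\theta)}{d_\beta(\omega^n\theta)}\ =\ 0\qquad\text{for all }x\in[\gamma^-(\theta),\varphi^+_\beta(\theta))\ .
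\end{equation}
\end{theorem}

The next result replaces the constants $c_1,C,c_2$ of \cite[Theorem~4.1]{AJ} by arbitrary positive functions. For a positive function $h$ we denote the geometric mean by $\langle h\rangle=\exp\int\log h\,d\mu$.

\begin{theorem}\label{t.quant}
Suppose in addition that $\mu$ is an invariant probability measure and the fibre maps are $\mathcal C^1$. Let $\beta\le\beta_\mu$, $t=\beta_\mu-\beta$ and $E=\{d_\beta>0\}$.
\begin{itemize}
\item[(a)] If $\mu(E)>0$, then $\int_E\log f'_{\beta,\theta}(\varphi^-_\beta(\theta))\,d\mu<0$ and $\int_E\log f'_{\beta,\theta}(\varphi^+_\beta(\theta))\,d\mu>0$, whenever these integrals exist in $[-\infty,\infty]$.
\item[(b)] If $\beta=\beta_\mu>0$ and the functions $\log f'_{\beta,\theta}(\gamma^\pm(\theta))$ are integrable, then the corresponding integrals over $\Theta\setminus E$ vanish.
\item[(c)] Let $c_1,C,c_2:\Theta\to(0,\infty)$ be measurable, and suppose that the derivatives $\partial_\beta f$ and $f''$ exist and satisfy $c_1(\theta)\le\partial_\beta f\le C(\theta)$ and $f''\ge c_2(\theta)$ on $[0,1]\times\Gamma_\theta$. Then
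\begin{equation}\label{e.gap}
d_\beta(\omega\theta)\ \ge\ c_1(\theta)\,t\quad\text{a.s.}\qquad\text{and}\qquad\essinf\frac{c_2\,d_\beta^2}{8C}\ \le\ t\ .
\end{equation}
If $t>0$ and $\log(c_1c_2)$ is integrable, then both exponents exist in $[-\infty,\infty]$ and
\begin{equation}\label{e.sqrt}
e^{\lambda_\mu(\varphi^-_\beta)}\ \le\ 1-\sqrt{2\langle c_1c_2\rangle\,t}\ ,\qquad e^{\lambda_\mu(\varphi^+_\beta)}\ \ge\ 1+\sqrt{2\langle c_1c_2\rangle\,t}\ .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remarks}
(a) If $c_1,C,c_2$ are constant, then \eqref{e.gap} says that the graphs are $\mu$-uniformly separated ($\essinf d_\beta>0$) for $\beta<\beta_\mu$ and measurably pinched ($\essinf d_\beta=0$) at $\beta_\mu$. This recovers \cite[Theorem~4.1]{AJ}. In the non-ergodic case, the count of graphs there has to be read up to recombination on invariant sets.

(b) Conservativity is necessary. Given a wandering set of positive measure, take the midpoint of $K_\theta(\beta)$ on this set and transport it along orbits. For $\beta<\beta_\mu$ this produces a graph that takes values strictly between $\varphi^-_\beta$ and $\varphi^+_\beta$.

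(c) For the unforced family $x+c_2x^2/2+c_1(\beta-\beta_\mu)$, with $C=c_1$, equality holds in \eqref{e.sqrt} and in the second part of \eqref{e.gap}. So the constants are optimal, and forcing never makes the attractor weaker than in this model. For Riccati equations, the counterpart of \eqref{e.sqrt} is the familiar square-root bound for the exponent of a Schr\"odinger operator below its spectrum. The actual behaviour of the exponents near $\beta_\mu$ is studied in \cite{RFJ}.

(d) Measuring distances relative to the gap, as in \eqref{e.attract}, is close in spirit to \cite{AM}.
\end{remarks}

\begin{proof}[Proof of Theorem~\ref{t.random}]
Let $\beta_\mu$ be the supremum of all $\beta$ with $K_\theta(\beta)\ne\emptyset$ almost everywhere. By \eqref{e.nested} and compactness of the fibres, invariant graphs exist exactly for $\beta\le\beta_\mu$. Hence $\beta_\mu<1$.

\medskip\noindent\underline{$\beta<\beta_\mu$:}\quad Let $\psi=\varphi^-_{\beta_\mu}$. By \eqref{e.nested}, $\varphi^-_\beta\le\psi\le\varphi^+_\beta$. Using (R2), we obtain
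\begin{equation}\label{e.strict}
\varphi^-_\beta(\omega\theta)\ \le\ f_{\beta,\theta}(\psi(\theta))\ <\ \psi(\omega\theta)\ \le\ f_{\beta,\theta}(\varphi^+_\beta(\theta))\ <\ f_{\beta_\mu,\theta}(\varphi^+_\beta(\theta))\ .
\end{equation}
Therefore $\varphi^-_\beta<\psi<\varphi^+_\beta$.

\medskip\noindent\underline{$\beta\le\beta_\mu$:}\quad Over the invariant set $\{d_\beta>0\}$ we use the coordinate $r=(x-\varphi^-_\beta(\theta))/d_\beta(\theta)$. The fibre maps become increasing, strictly convex maps $G_\theta$ that fix $0$ and $1$. For rational $p\in(0,1)$ let $q(\theta)=G_\theta(p)/p\in(0,1)$. Since $G_\theta(r)/r$ is positive and increasing in $r$,
\[
G_\theta(r)\le p\qquad\text{and}\qquad|G_\theta(r)|\le q(\theta)|r|\qquad\text{whenever }r\le p\ .
\]
Almost every point of $\{q\le1-1/k\}$ returns to this set infinitely often, for each $k$. So $\prod_{n\ge0}q(\omega^n\theta)=0$ almost everywhere. As $p$ can be taken arbitrarily close to $1$, this proves \eqref{e.attract}.

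Now let $r(\theta)\in[0,1]$ be the coordinate of an invariant graph. By \eqref{e.attract}, almost no point of $\{1/k\le r\le1-1/k\}$ returns to this set infinitely often. So all these sets are null and $r\in\{0,1\}$ almost everywhere. The sets $\{r=0\}$ and $\{r=1\}$ are invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.quant}]
(a) On $E$, strict convexity gives $f'_{\beta,\theta}(\varphi^-_\beta(\theta))<d_\beta(\omega\theta)/d_\beta(\theta)<f'_{\beta,\theta}(\varphi^+_\beta(\theta))$. Apply Lemma~\ref{l.cob} to the normalised restriction of $\mu$ to $E$.

(b) As $\beta>0$, the inequalities \eqref{e.boundary} are strict for $f_\beta$. Hence $\gamma^-<\varphi^-_\beta$ and $\varphi^+_\beta<\gamma^+$. By convexity, $\sup_{\Gamma_\theta}|\log f'_{\beta,\theta}|$ is attained at an endpoint and thus integrable. Apply Lemma~\ref{l.neutral} on $\Theta\setminus E$.

(c) The first inequality in \eqref{e.gap} follows from \eqref{e.strict}, since $\psi(\omega\theta)-f_{\beta,\theta}(\psi(\theta))\ge c_1(\theta)t$. For the second, note that $m=(\varphi^-_\beta+\varphi^+_\beta)/2$ satisfies
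\[
f_{\beta,\theta}(m(\theta))\ \le\ m(\omega\theta)-c_2(\theta)\,d_\beta(\theta)^2/8\ .
\]
If the inequality failed, we could choose $s\in(t,1-\beta]$ with $sC\le c_2d_\beta^2/8$ almost surely. Then $m$ would be a barrier for $f_{\beta+s}$ along almost every orbit, although $\beta+s>\beta_\mu$.

For \eqref{e.sqrt}, let $\sigma=\sqrt{2c_1c_2t}$, so that $c_1t+c_2D^2/2\ge\sigma D$ for all $D>0$. First take $D=\psi-\varphi^-_\beta$, $a(\theta)=f'_{\beta,\theta}(\varphi^-_\beta(\theta))$ and $\rho=D\circ\omega/D$. Then
\[
D\circ\omega\ \ge\ c_1t+aD+c_2D^2/2\ \ge\ (a+\sigma)D\ ,
\]
that is, $a+\sigma\le\rho$. As $\log\sigma$ is integrable, Lemma~\ref{l.cob} gives $\langle\rho\rangle=1$. In particular, $\log a$ has an integrable majorant. By Jensen's inequality,
\[
\langle a\rangle+\langle\sigma\rangle\ =\ \langle a/\rho\rangle+\langle\sigma/\rho\rangle\ \le\ \int\frac{a+\sigma}{\rho}\,d\mu\ \le\ 1\ .
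\]
Next take $D=\varphi^+_\beta-\psi$ and $a(\theta)=f'_{\beta,\theta}(\varphi^+_\beta(\theta))$, and define $\rho$ accordingly. Now $D\circ\omega\le aD-c_2D^2/2-c_1t$, so $a\ge\rho+\sigma$ and $\log a$ has an integrable minorant. If $\langle a\rangle=\infty$, there is nothing to prove. Otherwise $\langle\rho\rangle=1$ by Lemma~\ref{l.cob}, and Jensen's inequality gives $(1+\langle\sigma\rangle)/\langle a\rangle\le\int(\rho+\sigma)/a\,d\mu\le1$.
\end{proof}

\section{Continuity and pinching of invariant graphs}\label{s.pinching}

We pass to the topological setting and consider a single forced monotone $\mathcal C^1$-map $f$ on $\Gamma$.

\begin{definition}
We say $f$ has the \emph{Keller property} if $\lambda_\mu(\psi^-)<0<\lambda_\mu(\psi^+)$ for every ergodic $\omega$-invariant measure $\mu$ and every pair of $(f,\mu)$-invariant graphs with $\psi^-<\psi^+$ almost surely.
\end{definition}

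Distinct graphs over an ergodic measure are strictly ordered. So the Keller property allows at most two of them. Throughout this section we assume that $f$ has the Keller property and that all fibres $K_\theta$ are non-empty.

\begin{theorem}\label{t.pinching}
The following are equivalent.
\begin{itemize}
\item[(i)] $\varphi^-(\theta)<\varphi^+(\theta)$ for all $\theta\in\Theta$.
\item[(ii)] $\inf_\Theta(\varphi^+-\varphi^-)>0$.
\item[(iii)] There is a continuous function $c$ with $c(\theta)\in\Gamma_\theta$ and $f_\theta(c(\theta))<c(\omega\theta)$ for all $\theta\in\Theta$.
\end{itemize}
If they hold, then $\varphi^\pm$ are continuous and there are $A>0$ and $\alpha\in(0,1)$ such that
\begin{equation}\label{e.hyp}
(f^n_\theta)'(\varphi^-(\theta))\le A\alpha^n\quad\text{and}\quad(f^{-n}_\theta)'(\varphi^+(\theta))\le A\alpha^n\qquad\text{for all }\theta\in\Theta,\ n\ge0\ .
\end{equation}
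In particular, if $\varphi^-$ and $\varphi^+$ are weakly pinched, then they are pinched.
\end{theorem}

The substance of the theorem is the implication from (i) to (ii). We need two lemmas. The continuity argument in the first one follows \cite[Sections 5 and 6]{AJ}.

\begin{lemma}\label{l.hyp}
Let $N\subseteq\Theta$ be non-empty, compact and invariant, with $\inf_Nd>0$. Then the restrictions of $\varphi^\pm$ to $N$ are continuous. Further, there are a continuous function $c$ on $\Theta$ with $c(\theta)\in\Gamma_\theta$, and constants $A>0$, $\alpha\in(0,1)$, such that for all $\theta\in N$ and $n\ge0$
\begin{gather*}
\varphi^-(\theta)<c(\theta)<\varphi^+(\theta)\ ,\qquad f_\theta(c(\theta))<c(\omega\theta)\ ,\\
(f^n_\theta)'\le A\alpha^n\ \text{ on }[\varphi^-(\theta),c(\theta)]\ ,\qquad(f^{-n}_\theta)'\le A\alpha^n\ \text{ on }[c(\theta),\varphi^+(\theta)]\ .
\end{gather*}
\end{lemma}
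\begin{proof}
All sets and graphs are taken over $N$. We start with an observation.
\begin{itemize}
\item[$(*)$] If $Y\subseteq K$ is compact, forward invariant and disjoint from the graph of $\varphi^+$, then $(f^n_\theta)'(x)\le A\alpha^n$ on $Y$ for some $A>0$ and $\alpha\in(0,1)$.
\end{itemize}
Indeed, by Theorem~\ref{t.arnold} every ergodic measure on $Y$ is carried by a graph $\psi<\varphi^+$. Its exponent is negative by the Keller property, so Theorem~\ref{t.ss} applies to $\log f'$. In the same way, $(*)$ holds with $f^{-1}$ and $\varphi^-$ in place of $f$ and $\varphi^+$.

Let $\delta=\inf_Nd$. The graph of $\varphi^-$ lies in the set $\{x\le\varphi^+(\theta)-\delta\}$, which is closed because $\varphi^+$ is upper semi-continuous. Let $u(\theta)$ be the highest point over $\theta$ in the closure of this graph. Then $u$ is an upper semi-continuous invariant graph with $u\le\varphi^+-\delta$. So $(*)$ applies to the strip $Y=\{\varphi^-(\theta)\le x\le u(\theta)\}$. Since $Y_\theta=f^n_{\omega^{-n}\theta}(Y_{\omega^{-n}\theta})$, we get $u-\varphi^-\le A\alpha^n\max(\gamma^+-\gamma^-)$ for all $n$. Hence $\varphi^-=u$ is continuous. The argument for $\varphi^+$ is symmetric.

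By $(*)$, the series
\[
w(\theta)\ =\ \sum_{n\ge0}(f^n_{\omega^{-n}\theta})'(\varphi^-(\omega^{-n}\theta))
\]
converges uniformly on $N$. Its sum is continuous, positive and satisfies $w(\omega\theta)=1+f_\theta'(\varphi^-(\theta))\,w(\theta)$. For $c=\varphi^-+\tau w$ we therefore have $f_\theta(c(\theta))-c(\omega\theta)=-\tau+o(\tau)$ as $\tau\searrow0$, uniformly on $N$. Fix $\tau>0$ so small that this is negative and $c<\varphi^+$. The strip between $\varphi^-$ and $c$ is forward invariant, and the strip between $c$ and $\varphi^+$ is backward invariant. So $(*)$ and its counterpart give the derivative bounds. Finally, extend $c$ to $\Theta$ by Tietze's theorem and truncate it at $\gamma^\pm$.
\end{proof}

\begin{lemma}[Minimum principle]\label{l.min}
Let $N\subseteq\Theta$ be compact and invariant, and either empty or such that $\inf_Nd>0$. Then there are an open set $U\supseteq N$ and $\eps>0$ with the following property: if $d(\theta)<\eps$, then there is $n\in\Z$ with $\omega^n\theta\notin U$ and $d(\omega^n\theta)\le d(\theta)$.
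\end{lemma}
\begin{proof}
If $N=\emptyset$, take $U=\emptyset$. Otherwise take $c,A,\alpha$ from Lemma~\ref{l.hyp} and fix $L\ge1$ with $A\alpha^L<1$. By continuity and the compactness of $K$, there are $\eps>0$ and an open set $U\supseteq N$ such that for all $\theta\in U$
\begin{align}
f_{\omega^j\theta}(c(\omega^j\theta))&\le c(\omega^{j+1}\theta)-\eps&&\text{for }-L\le j<L\ ,\label{e.u1}\\
(f^L_\theta)'(x)&<1&&\text{for }x\in K_\theta\text{ with }x\le c(\theta)+\eps\ ,\label{e.u2}\\
(f^{-L}_\theta)'(x)&<1&&\text{for }x\in K_\theta\text{ with }x\ge c(\theta)\ .\label{e.u3}
\end{align}
Let $d(\theta)<\eps$ and write $\theta_k=\omega^{kL}\theta$.

\medskip\noindent\emph{Case 1: $\varphi^-(\theta)\le c(\theta)$.} Suppose that $\theta_k\in U$, $\varphi^-(\theta_k)\le c(\theta_k)$ and $d(\theta_k)<\eps$. Then \eqref{e.u2} applies on all of $K_{\theta_k}$. Together with \eqref{e.u1}, this yields
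\[
d(\theta_{k+1})\le d(\theta_k)\qquad\text{and}\qquad\varphi^-(\theta_{k+1})\le c(\theta_{k+1})-\eps\ .
\]
By induction, the first $k\ge0$ with $\theta_k\notin U$ satisfies $d(\theta_k)\le d(\theta)$. If there were no such $k$, then by \eqref{e.u1} the values of $c$ would form a barrier along the forward orbit of $\theta$. Lemma~\ref{l.barrier} would give $\varphi^+(\theta_1)\ge c(\theta_1)$ and hence $d(\theta_1)\ge\eps$, contradicting $d(\theta_1)\le d(\theta)$.

\medskip\noindent\emph{Case 2: $\varphi^-(\theta)>c(\theta)$.} Suppose that $\theta_k\in U$ and $\varphi^-(\theta_k)>c(\theta_k)$. Then \eqref{e.u3} and \eqref{e.u1} yield
\[
d(\theta_{k-1})\le d(\theta_k)\qquad\text{and}\qquad\varphi^-(\theta_{k-1})>c(\theta_{k-1})\ .
\]
So the largest $k\le0$ with $\theta_k\notin U$ satisfies $d(\theta_k)\le d(\theta)$. If there were no such $k$, the values of $c$ would form a barrier along the backward orbit of $\theta$. Lemma~\ref{l.barrier} would give $\varphi^-(\theta)\le c(\theta)$, a contradiction.
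\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.pinching}]
By Lemma~\ref{l.hyp} with $N=\Theta$, (ii) implies (iii), the continuity of $\varphi^\pm$ and \eqref{e.hyp}. If (iii) holds, then $c(\theta)\in K_\theta$ by Lemma~\ref{l.barrier}. So $f_\theta(c(\theta))$ and $c(\omega\theta)$ are distinct points of $K_{\omega\theta}$, which gives (i).

Now assume (i). Call a non-empty compact invariant set $M\subseteq\Theta$ \emph{critical} if $\inf_Md=0$, and suppose for a contradiction that $\Theta$ is critical.

\medskip\noindent\emph{Step 1: There is a critical set that is minimal with respect to inclusion.}

Let $N$ be the intersection of a chain of critical sets. It is non-empty, compact and invariant. If it is not critical, take $U$ and $\eps$ from Lemma~\ref{l.min}. By compactness, some member of the chain is contained in $U$. This member contains a point with $d<\eps$, whose orbit has to leave $U$. This contradicts invariance. So $N$ is critical, and Zorn's lemma provides a minimal critical set $M$.

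\medskip\noindent\emph{Step 2: The gap is bounded below on $M$.}

By (i), the closed sets $\{\theta\in M\mid d(\theta)\ge1/k\}$ cover $M$. By Baire's theorem, one of them contains a non-empty relatively open set $V\subseteq M$. The set
\[
N\ =\ M\setminus\bigcup_{n\in\Z}\omega^n(V)
\]
is a proper compact invariant subset of $M$, so it is empty or not critical. Take $U$ and $\eps$ from Lemma~\ref{l.min} for this $N$. The compact set $M\setminus U$ is covered by finitely many of the sets $\omega^n(V)$. Since $f'$ is bounded away from $0$ and $\infty$, there is $\delta>0$ with $d\ge\delta$ on $M\setminus U$. Lemma~\ref{l.min} now gives $\inf_Md\ge\min\{\eps,\delta\}>0$, which is the desired contradiction.
\end{proof}

\section{Saddle-node bifurcations: Deterministic forcing}\label{s.det}

\begin{theorem}[Deterministic forcing]\label{t.det}
Let $\omega$ be a homeomorphism of a compact metric space, let $\gamma^-<\gamma^+$ be continuous, and let $(f_\beta)_{\beta\in[0,1]}$ be forced monotone $\mathcal C^1$-maps on $\Gamma$ with the following properties.
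\begin{itemize}
\item[(D1)] $f_0$ has two disjoint invariant graphs, and $f_1$ has no invariant graph.
\item[(D2)] $(\beta,\theta,x)\mapsto f_{\beta,\theta}(x)$ is continuous.
\item[(D3)] $f_{\beta,\theta}(x)$ is non-decreasing in $\beta$, and no orbit in $\Gamma$ is common to two different parameters.
\item[(D4)] Every $f_\beta$ that has an invariant graph has the Keller property.
\end{itemize}
Then there is a unique $\beta_c\in(0,1)$ such that:
\begin{itemize}
\item If $\beta<\beta_c$, then $\varphi^-_\beta<\varphi^+_\beta$ are continuous invariant graphs that satisfy \eqref{e.hyp}. In particular, $\lambda_\mu(\varphi^-_\beta)<0<\lambda_\mu(\varphi^+_\beta)$ for every invariant measure $\mu$.
\item If $\beta=\beta_c$, then $\varphi^-_\beta\le\varphi^+_\beta$ are lower and upper semi-continuous invariant graphs, respectively, and they are \textbf{pinched}: there is $\theta_*\in\Theta$ with $\varphi^-_\beta(\theta_*)=\varphi^+_\beta(\theta_*)$. For every ergodic $\mu$, either they agree almost surely and have exponent zero, or $\varphi^-_\beta<\varphi^+_\beta$ almost surely and $\lambda_\mu(\varphi^-_\beta)<0<\lambda_\mu(\varphi^+_\beta)$.
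\item If $\beta>\beta_c$, then $f_\beta$ has no invariant graph. In fact, it has no orbit in $\Gamma$ over $\theta_*$.
\end{itemize}
For $\beta\le\beta_c$ and ergodic $\mu$, there are no $(f_\beta,\mu)$-invariant graphs other than $\varphi^\pm_\beta$. Conversely, these conclusions imply \emph{(D4)}.
\end{theorem}

\begin{remarks}
(a) Strict monotonicity in $\beta$ implies (D3), and strict convexity implies (D4) by Proposition~\ref{p.keller} below. So the theorem contains \cite[Theorem~6.1]{AJ} and proves the conjecture of \cite[Remark~6.2(d)]{AJ}. Here we read the two graphs in hypothesis (d1) of \cite{AJ} as disjoint, since otherwise $\beta_c$ may be zero. Concave families are covered by the change of coordinates $x\mapsto-x$.

(b) The last parameter $\max\{\beta\mid K_\theta(\beta)\neq\emptyset\}$ of a single fibre is an upper semi-continuous function of $\theta$ with infimum $\beta_c$. The theorem shows that this infimum is attained. Without (D4), this can fail (Example~\ref{ex.four}).

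(c) Monotonicity in $\beta$ is not needed for the occurrence of pinching. In a continuous family, both condition (iii) of Theorem~\ref{t.pinching} and the absence of invariant graphs are open conditions on $\beta$. So (D1), (D2) and (D4) already imply that $\varphi^\pm_\beta$ exist and are pinched for some $\beta$.
\end{remarks}

\begin{proof}[Proof of Theorem~\ref{t.det}]
By \eqref{e.nested} and (D1), the parameters for which all fibres $K_\theta(\beta)$ are non-empty form an interval $[0,\beta_c]$ with $\beta_c<1$. We first note that
\begin{equation}\label{e.single}
\text{if }K_\theta(\beta)\text{ is a single point, then }K_\theta(\beta')=\emptyset\text{ for all }\beta'>\beta\ .
\end{equation}
Indeed, the fibres of $K(\beta)$ over the whole orbit of $\theta$ are then single points. As $K(\beta')\subseteq K(\beta)$, an orbit of $f_{\beta'}$ over $\theta$ would also be an orbit of $f_\beta$, contrary to (D3).

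\medskip\noindent\underline{$\beta<\beta_c$:}\quad By \eqref{e.single}, $d_\beta>0$ everywhere. The claims follow from Theorem~\ref{t.pinching}.

\medskip\noindent\underline{$\beta=\beta_c$:}\quad Suppose that $d_{\beta_c}>0$ everywhere. By Theorem~\ref{t.pinching}, there is a continuous $c$ with $f_{\beta_c,\theta}(c(\theta))<c(\omega\theta)$ for all $\theta$. By compactness, this remains true for some $\beta'>\beta_c$. Lemma~\ref{l.barrier} then shows that all fibres of $K(\beta')$ are non-empty, a contradiction. So $d_{\beta_c}(\theta_*)=0$ for some $\theta_*$. Since $d_0>0$ everywhere, $\beta_c>0$.

Let $\mu$ be ergodic. If $d_{\beta_c}>0$ almost surely, the exponents have the stated signs by (D4). Otherwise $d_{\beta_c}=0$ almost surely, and by Lemma~\ref{l.neutral} it suffices to show that the sets $\{\varphi^-_{\beta_c}=\gamma^-\}$ and $\{\varphi^+_{\beta_c}=\gamma^+\}$ are null. By \eqref{e.boundary}, the first is backward and the second is forward invariant. If one of them had positive measure, it would therefore contain a full $\omega$-orbit. Along this orbit, the respective boundary curve $\gamma$ would satisfy
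\[
\gamma(\omega\theta)\ \le\ f_{0,\theta}(\gamma(\theta))\ \le\ f_{\beta_c,\theta}(\gamma(\theta))\ =\ \gamma(\omega\theta)\ .
\]
So $f_0$ and $f_{\beta_c}$ would have a common orbit, contrary to (D3).

\medskip\noindent\underline{$\beta>\beta_c$:}\quad We have $K_{\theta_*}(\beta)=\emptyset$ by \eqref{e.single}.

\medskip Finally, every $(f_\beta,\mu)$-invariant graph lies between $\varphi^-_\beta$ and $\varphi^+_\beta$, and (D4) excludes three ordered graphs. This gives the count. Conversely, the count and the signs of the exponents for $\beta\le\beta_c$ together state precisely (D4).
\end{proof}

We turn to criteria for the Keller property. Condition (a) below is Keller's criterion \cite{Ke}, in the almost sure form introduced for flows in \cite{DNO1}. Conditions (b) and (c) allow inflection points. They rest on cross-ratio estimates, which were applied to invariant graphs in \cite{Ja}. We denote the Schwarzian derivative by $Sg=g'''/g'-\frac32(g''/g')^2$.

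\begin{proposition}\label{p.keller}
A forced monotone $\mathcal C^1$-map has the Keller property if, for each ergodic $\mu$, one of the following holds.
\begin{itemize}
\item[(a)] $f_\theta$ is convex almost surely, and strictly convex with positive probability.
\item[(b)] $f_\theta$ is $\mathcal C^3$ with $Sf_\theta\le0$ almost surely, and $f_\theta(\gamma^+(\theta))>\gamma^+(\omega\theta)$ with positive probability.
\item[(c)] $f_\theta$ is $\mathcal C^3$ with $Sf_\theta\ge0$ almost surely, and $f_\theta(\gamma^-(\theta))>\gamma^-(\omega\theta)$ with positive probability.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\psi^-<\psi^+$ be $(f,\mu)$-invariant graphs and $D=\psi^+-\psi^-$. In case (a) we have $f'_\theta(\psi^-(\theta))\le D(\omega\theta)/D(\theta)\le f_\theta'(\psi^+(\theta))$, strictly with positive probability, and Lemma~\ref{l.cob} applies.

For $x<y<z$ let $H(x,y,z)=\frac1{y-x}+\frac1{z-y}$. If $g'>0$ and $Sg\le0$, then
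\begin{equation}\label{e.cross}
g'(x)\,g'(y)\le\Big(\frac{g(y)-g(x)}{y-x}\Big)^2\qquad\text{and}\qquad g'(y)\,H(g(x),g(y),g(z))\ge H(x,y,z)\ .
\end{equation}
If $Sg\ge0$, both inequalities are reversed. These are the usual cross-ratio inequalities \cite[Section IV.1]{dMvS}. They follow by comparing the convex, respectively concave, function $(g')^{-1/2}$ with its chords and tangents.

In case (b), the set $\{\psi^+=\gamma^+\}$ is forward invariant. It cannot have full measure, so it is null. Let $h=H(\psi^-,\psi^+,\gamma^+)$. Since $H$ is strictly decreasing in $z$, \eqref{e.boundary} and \eqref{e.cross} give $f'_\theta(\psi^+(\theta))\ge h(\theta)/h(\omega\theta)$, strictly with positive probability. Lemma~\ref{l.cob} yields $\lambda_\mu(\psi^+)>0$. By the same lemma, the first inequality in \eqref{e.cross} implies $\lambda_\mu(\psi^-)+\lambda_\mu(\psi^+)\le0$. Hence $\lambda_\mu(\psi^-)<0$.

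In case (c), the backward invariant set $\{\psi^-=\gamma^-\}$ is null. With $h=H(\gamma^-,\psi^-,\psi^+)$, the same argument gives $\lambda_\mu(\psi^-)<0$ and $\lambda_\mu(\psi^-)+\lambda_\mu(\psi^+)\ge0$.
\end{proof}

Under the hypotheses of \cite{AJ}, the pinched fibre can be chosen to carry an orbit that replaces the neutral fixed point. For a fixed point, the inequalities below say exactly that its multiplier is one.

\begin{proposition}
In Theorem~\ref{t.det}, suppose that $f'$ and $f''$ are continuous in $(\beta,\theta,x)$ and that $f''>0$. Then $\theta_*$ can be chosen so that the unique point $x_*\in K_{\theta_*}(\beta_c)$ satisfies
\[
(f^n_{\beta_c,\theta_*})'(x_*)\ \ge\ 1\qquad\text{for all }n\in\Z\ .
\]
\end{proposition}
\begin{proof}
For $\beta<\beta_c$, let $\theta_\beta$ minimise the continuous function $d_\beta$. By \eqref{e.nested} and pinching, $d_\beta(\theta_\beta)\to0$ as $\beta\nearrow\beta_c$. Let $(\theta_*,x_*)\in K(\beta_c)$ be a limit point of $(\theta_\beta,\varphi^-_\beta(\theta_\beta))$. For each $n\in\Z$, the ratio $d_\beta(\omega^n\theta_\beta)/d_\beta(\theta_\beta)\ge1$ is a value of $(f^n_{\beta,\theta_\beta})'$ on $K_{\theta_\beta}(\beta)$. In the limit we get $A_n:=(f^n_{\beta_c,\theta_*})'(x_*)\ge1$.

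Suppose that $K_{\theta_*}(\beta_c)$ contains a point $y\ne x_*$. Let $\delta_n$ be the distance between the two orbits at time $n$, let $a_n=A_{n+1}/A_n$, and let $\kappa=\min f''/(2\max f')$. If $y>x_*$, then $\delta_{n+1}\ge a_n\delta_n(1+\kappa\delta_n)$. Hence $\delta_n\ge A_n\delta_0\prod_{j=0}^{n-1}(1+\kappa\delta_j)$ for $n\ge0$, and so $\delta_n\ge\delta_0(1+\kappa\delta_0)^n$. If $y<x_*$, then $\delta_{n+1}\le a_n\delta_n/(1+\kappa\delta_n)$, which in the same way gives $\delta_{-n}\ge\delta_0(1+\kappa\delta_0)^n$. Both are impossible in the bounded set $\Gamma$.
\end{proof}

\section{Differential equations}\label{s.flows}

Let $(\omega_t)$ be a continuous flow on a compact metric space $\Theta$, and consider
\begin{equation}\label{e.ode}
x'(t)\ =\ F_\beta(\omega_t\theta,x(t))\ .
\end{equation}
We assume that $F$ and $\partial_xF$ are continuous on $[0,1]\times\Theta\times\R$ and that $F$ is strictly increasing in $\beta$. Let $\gamma^-<\gamma^+$ be continuous functions that are $\mathcal C^1$ along the flow and satisfy
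\[
\partial_t\gamma^\pm(\omega_t\theta)\ \le\ F_\beta(\omega_t\theta,\gamma^\pm(\omega_t\theta))\ .
\]
After a cut-off away from $\Gamma$, all solutions exist for all times. Let $f_\beta$ be the time-one map, restricted to $\Gamma$.

By comparison, $f_\beta$ satisfies \eqref{e.boundary}. A solution above $\gamma^+$ stays above it, and a solution below $\gamma^-$ has been below it at all earlier times. So the orbits of $f_\beta$ in $\Gamma$ correspond to the solutions of \eqref{e.ode} that remain in $\Gamma$ for all $t\in\R$. In particular, $\varphi^\pm_\beta$ are invariant under the flow. Conditions (D2) and (D3) hold by continuous and monotone dependence on the parameter.

\begin{theorem}
Suppose that \emph{(D1)} holds. Suppose also that, for each $\beta$ and each ergodic measure of $(\omega_t)$, the function $F_\beta(\theta,\cdot)$ is convex on $\Gamma_\theta$ almost surely and strictly convex with positive probability. Then Theorem~\ref{t.det} applies to $(f_\beta)$. In particular, there is $\theta_*\in\Theta$ for which \eqref{e.ode} has exactly one entire solution in $\Gamma$ if $\beta=\beta_c$, and none if $\beta>\beta_c$.
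\end{theorem}
\begin{proof}
Only (D4) remains to be checked. Let $\mu$ be ergodic for $\omega_1$. Then $\int_0^1(\omega_t)_*\mu\,dt$ is ergodic for the flow. Given $(f_\beta,\mu)$-invariant graphs $\psi^-<\psi^+$, let $x^\pm(t)$ be the solutions with $x^\pm(0)=\psi^\pm(\theta)$. For $\mu\times\mathrm{Leb}$-almost every $(\theta,t)\in\Theta\times[0,1]$ we have
\[
\partial_xF_\beta(\omega_t\theta,x^-(t))\ \le\ \partial_t\log\big(x^+(t)-x^-(t)\big)\ \le\ \partial_xF_\beta(\omega_t\theta,x^+(t))\ ,
\]
with strict inequalities on a set of positive measure. The outer terms integrate to $\lambda_\mu(\psi^\mp)$, and the middle term integrates to zero by Lemma~\ref{l.cob}.
\end{proof}

After the change of sign $x\mapsto-x$, this applies to the coercive equations of \cite{DNO2} that are concave in measure, with an additive parameter and large constants $\pm\gamma^\pm$. So, at the parameter where their attractor-repeller pair breaks down, one of the equations has exactly one bounded solution. No recurrence of the base and no hyperbolicity of limit equations is required.

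\section{Examples}\label{s.examples}

In this section the parameter is $b=2\beta-1\in[-1,1]$. Only the maps on $\Gamma$ are specified, as their values elsewhere play no role. We begin with the question of \cite[Remark~4.3(c)]{AJ}.

\begin{proposition}\label{p.random-ex}
Let $\omega$ be an invertible transformation preserving a probability measure $\mu$ that does not consist of finitely many atoms. Then there are three families over $\omega$ which satisfy all hypotheses of \cite[Theorem~4.1]{AJ}, except that one of the constants $c_2$, $C$, $c_1$, respectively, is replaced by a positive measurable function. In the first two families, the graphs are $\mu$-uniformly separated at the critical parameter. In the third, they are measurably pinched on a whole interval of parameters below it.
\end{proposition}
\begin{proof}
Choose sets $A_n$ with $0<\mu(A_n)<2^{-n}$ and let $B_n=\bigcup_{|j|\le n}\omega^j(A_n)$. By the Borel--Cantelli lemma,
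\[
s(\theta)\ =\ 1/\max\big(\{1\}\cup\{n\mid\theta\in B_n\}\big)
\]
is positive almost surely. We have $s(\omega^j\theta)\le1/n$ for $\theta\in A_n$ and $|j|\le n$. Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. On $\Gamma_\theta=[-2,2]$ we let $f_{b,\theta}(x)=x+P/10$, where $P$ is one of
\begin{align*}
P_1&=s(\theta)(x^2-1)+\max\{|x|-1,0\}^3+b\ ,\\
P_2&=x^2-1+b+\chi(b/s(\theta))\ ,\\
P_3&=x^2+s(\theta)\,b-\chi(-2b-1)\ .
\end{align*}
In each case the fibre maps are $\mathcal C^2$, satisfy \eqref{e.boundary} and have derivative in $[0.3,1.7]$. The only bounds that are not uniform are the lower bound on $f''$ for $P_1$, the upper bound on $\partial_bf$ for $P_2$, and the lower bound on $\partial_bf$ for $P_3$. For $b=-1$ the constants $\pm1$ are barriers, so $d_{-1}\ge2$.

For $P_1$ and $P_2$, the constants $\pm1$ are invariant graphs at $b=0$. If $b>0$ and $s(\theta)\le b/2$, then $f_{b,\theta}(x)\ge x+b/20$. So $K_\theta(b)$ is empty on $A_n$ for large $n$. The critical parameter is therefore $0$, and $d_0\ge2$.

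For $P_3$, the constant $0$ is an invariant graph at $b=0$. If $b>0$, then $f_{b,\theta}(x)>x$, and an invariant graph would satisfy $\int\psi\circ\omega\,d\mu>\int\psi\,d\mu$. So again the critical parameter is $0$. Now let $b\in[-1/2,0]$ and $\delta\in(0,1)$. If $s(\theta)\le\delta^2$ and $|x|\ge\delta$, then $f_{b,\theta}(x)\ge x+\delta^2/20$. Over $A_n$ with $n$ large, points $x\ge\delta$ thus leave $\Gamma$ in forward time, and points $x\le-\delta$ leave it in backward time. Hence $d_b\le2\delta$ on $A_n$, and $\essinf d_b=0$.
\end{proof}

The Keller property combines a bound on the number of graphs with strict signs of the exponents. The next two examples satisfy (D1)--(D3) and show that pinching can fail when either part is missing. In both, the graphs at the critical parameter are weakly pinched, but not pinched.

\begin{example}[Two graphs, one of them neutral]
Let $\Theta=\Z\cup\{\infty\}$ be the one-point compactification, with $\omega(n)=n+1$, and let $\Gamma_\theta=[-1,2]$. Put $x_n=20/(20-n)$ for $n\le0$ and $x_n=1$ for $n\ge0$. Define
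\[
f_{b,n}(x)=x+\frac{x^4-x^3+a_nx+b}{10}\ ,\qquad a_n=\begin{cases}\dfrac{10}{19-n}+x_n^2(1-x_n)&\text{if }n<0\ ,\\[1ex]0&\text{if }n\ge0\text{ or }n=\infty\ .\end{cases}
\]
We have $a_n\in[0,1]$ and $a_n\to0$ as $|n|\to\infty$. So these are forced monotone $\mathcal C^1$-maps on $\Gamma$. The only invariant measure is the point mass at $\infty$, and $f_{b,\infty}$ has at most two fixed points for every $b$. The Keller property holds for $b<0$. For $b=0$ the fixed points are $0$ and $1$, with multipliers $1$ and $11/10$.

At $b=0$, both the zero sequence and $(x_n)$ are orbits, so $d_0>0$ everywhere. An orbit above $(x_n)$ would exceed $1$ at time $0$ and then leave $\Gamma$. Hence $\varphi^+_0(n)=x_n$. By lower semi-continuity, $\liminf_{n\to-\infty}\varphi^-_0(n)\ge\varphi^-_0(\infty)=0$. Therefore $d_0(n)\to0$ as $n\to-\infty$.

Suppose there were an invariant graph for some $b>0$. Then $\varphi^-_b(\infty)>0$, and lower semi-continuity would give $\varphi^-_b(n)>x_n$ for some $n<0$. This contradicts $K(b)\subseteq K(0)$. So $b=0$ is the critical parameter.
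\end{example}

\begin{example}[Four graphs, all hyperbolic]\label{ex.four}
Let $\omega$ be the shift on the set $\Theta\subseteq\{0,1\}^\Z$ of sequences with at most two ones, and let $\Gamma_\theta=[-1,6]$. Put
\[
g(x)=x+\kappa\,x(x-1)(x-3)(x-5)\qquad\text{and}\qquad f_{b,\theta}(x)=g(x)+\kappa b+2\theta_0\ ,
\]
where $\kappa>0$ is so small that $g'>0$ on $[-1,6]$. The only invariant measure is the point mass at the zero sequence. The fixed points $0$ and $3$ of $g$ are attracting, $1$ and $5$ are repelling, and all four are hyperbolic. Note that $g^n(2)\nearrow3$.

Let $b=0$. Over the zero sequence, $K_\theta=[0,5]$. Over any other sequence, an orbit in $\Gamma$ is at least $0$ up to the first one, and at most $5$ after the last one. If the ones are $n$ steps apart, then the value $0$ at the first one leads to the value $g^n(2)+2<5$ just after the second. If there is a single one, it leads to $2<5$. Small positive values at the first one therefore also give orbits in $\Gamma$, so $d_0>0$ everywhere. Just after the second one, $K_\theta\subseteq[g^n(2)+2,5]$. Hence $\inf d_0=0$.

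For $b>0$, an orbit in $\Gamma$ lies in $K(0)$, and just after the second one its value is at least $g^n(2)+2+\kappa b$. This exceeds $5$ for large $n$, so there is no invariant graph. Thus $b=0$ is the critical parameter. Yet every single fibre still carries an orbit in $\Gamma$ for all sufficiently small $b>0$, since the fixed points of $g$ persist and the inequalities above are strict.
\end{example}

\begin{thebibliography}{99}\small
\bibitem{Aa} J.~Aaronson. \emph{An Introduction to Infinite Ergodic Theory}. Amer. Math. Soc., 1997.
\bibitem{AO} A.~I.~Alonso and R.~Obaya. The structure of the bounded trajectories set of a scalar convex differential equation. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 133 (2003), 237--263.
\bibitem{AM} Ll.~Alsed\`a and M.~Misiurewicz. Skew product attractors and concavity. \emph{Proc. Amer. Math. Soc.} 143 (2015), 703--716.
\bibitem{AJ} V.~Anagnostopoulou and T.~J\"ager. Nonautonomous saddle-node bifurcations: random and deterministic forcing. \emph{J. Differential Equations} 253 (2012), 379--399. Numbering as in arXiv:1105.5094.
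\bibitem{Ar} L.~Arnold. \emph{Random Dynamical Systems}. Springer, 1998.
\bibitem{DNO1} J.~Due\~nas, C.~N\'u\~nez and R.~Obaya. Critical transitions for asymptotically concave or d-concave nonautonomous differential equations with applications in ecology. arXiv:2311.17566.
\bibitem{DNO2} J.~Due\~nas, C.~N\'u\~nez and R.~Obaya. Saddle-node bifurcations for concave in measure and d-concave in measure skewproduct flows with applications to population dynamics and circuits. arXiv:2407.15515.
\bibitem{Ja} T.~J\"ager. Quasiperiodically forced interval maps with negative Schwarzian derivative. \emph{Nonlinearity} 16 (2003), 1239--1255.
\bibitem{Ke} G.~Keller. A note on strange nonchaotic attractors. \emph{Fund. Math.} 151 (1996), 139--148.
\bibitem{LNO} I.~P.~Longo, C.~N\'u\~nez and R.~Obaya. Critical transitions for scalar nonautonomous systems with concave nonlinearities: some rigorous estimates. arXiv:2304.06417.
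\bibitem{dMvS} W.~de Melo and S.~van Strien. \emph{One-Dimensional Dynamics}. Springer, 1993.
\bibitem{NOS} S.~Novo, R.~Obaya and A.~M.~Sanz. Almost periodic and almost automorphic dynamics for scalar convex differential equations. \emph{Israel J. Math.} 144 (2004), 157--189.
\bibitem{NO} C.~N\'u\~nez and R.~Obaya. A non-autonomous bifurcation theory for deterministic scalar differential equations. \emph{Discrete Contin. Dyn. Syst. Ser. B} 9 (2008), 701--730.
\bibitem{RFJ} F.~Remo, G.~Fuhrmann and T.~J\"ager. On the effect of forcing on fold bifurcations and early-warning signals in population dynamics. arXiv:1904.06507.
\bibitem{St} J.~Stark. Transitive sets for quasi-periodically forced monotone maps. \emph{Dyn. Syst.} 18 (2003), 351--364.
\bibitem{SS} R.~Sturman and J.~Stark. Semi-uniform ergodic theorems and applications to forced systems. \emph{Nonlinearity} 13 (2000), 113--143.
\bibitem{We} L.~Wen. Generic diffeomorphisms away from homoclinic tangencies and heterodimensional cycles. \emph{Bull. Braz. Math. Soc.} 35 (2004), 419--452.
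\end{thebibliography}

\end{document}
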